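\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{sit}[theorem]{}

\title[Le Potier's moduli spaces compactify affine space]
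{Le Potier's moduli spaces are compactifications of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M(d,\chi)$ be the moduli space of stable one-dimensional sheaves on $\PP^2$
of degree $d$ and Euler characteristic $\chi$. We prove that for all coprime $d$ and $\chi$
it contains a dense open subset isomorphic to $\Aff^{d^2+1}$. For $d\le 5$ this follows from
known affine pavings. More generally, every moduli space of stable $\cO(n)$-twisted Higgs
bundles on $\PP^1$ of coprime rank and degree, with $n\ge1$, contains an open affine space,
and the bottom of its nilpotent cone is a Kronecker moduli space.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\CC$. A smooth projective variety is a \emph{compactification of affine space}
if it has a dense Zariski open subset isomorphic to $\Aff^N$. This biregular property is stronger than
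rationality. For a fine moduli space it means that the general object has a normal form with $N$
unconstrained parameters: every value of the parameters gives a stable object, and different values
give non-isomorphic objects.

The Hilbert schemes of points on $\PP^2$ have this property, since they are paved by affine
spaces (\cite{ES}). The paving comes from a torus action with finitely many fixed points. On the
moduli spaces $M(d,\chi)$ of one-dimensional sheaves on $\PP^2$, introduced by Le Potier \cite{LP},
the torus has fixed components of positive dimension. For coprime $d$ and $\chi$ with $d\le5$ these
components were determined in \cite{CM,Ma,Yu}, and affine pavings were obtained, see
\cite[Thm.\ 1.1]{Yu}. For arbitrary $d$ there are birational descriptions in terms of Kronecker
modules (\cite{Wo}), whose moduli were classified birationally by Schofield \cite{Sch2}.
To our knowledge, the existence of an open cell in $M(d,\chi)$ for general coprime $d$ and $\chi$
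was an open question. We answer it affirmatively. We do not construct a complete paving.

\subsection{Notation}
Let $d\ge1$ and $\chi$ be coprime integers. The space $M(d,\chi)$ parametrizes the stable sheaves on
$\PP^2$ with Hilbert polynomial $dm+\chi$. It is a smooth irreducible projective variety of dimension
$d^2+1$, and $\Pic M(d,\chi)\cong\ZZ^2$ for $d\ge3$ (\cite{LP}).

For $n\ge1$, a \emph{Higgs sheaf} is a pair $(V,\varphi)$, where $V$ is a coherent sheaf on $\PP^1$
and $\varphi\colon V\to V(n)$. Given coprime $r\ge1$ and $\chi$, we let $H_n(r,\chi)$ be the moduli
space of stable Higgs bundles with $\rk V=r$ and $\chi(V)=\chi$. It is smooth and quasiprojective of
dimension $nr^2+1$, and the Hitchin map, which takes the characteristic polynomial of $\varphi$, is
proper (\cite{Ni}). It is also connected (see, e.g., \cite{Ra}). The group $\Gm$ acts by rescaling
$\varphi$. The fixed component which contains $\lim_{t\to0}(V,t\varphi)$ for a general $(V,\varphi)$
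is called the \emph{bottom} of the nilpotent cone. Rayan \cite{Ra} studied the chains of vector
bundles which it parametrizes.

The \emph{Kronecker quiver} $K(c)$ has two vertices and $c\ge1$ parallel arrows. We write a dimension
vector as $(\alpha,\beta)$, where $\alpha$ is the dimension at the sink and $\beta$ is the dimension
at the source. Stability refers to the slope $\mu=\beta/(\alpha+\beta)$. For coprime $\alpha$ and
$\beta$, the moduli space of stable representations is denoted by $K(c;\alpha,\beta)$.

\subsection{Outline}
We look for two $\Gm$-equivariant stable objects $A$ and $B$ such that no Ext group between them has
a positive weight, and the extensions of weight zero form a Kronecker quiver. A Euclidean algorithm
adapts such a pair to the given rank and degree. The main point is that \emph{every} stable
representation of the resulting quiver gives a stable object. We deduce this from a semiorthogonal
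decomposition of the equivariant derived category.

Reduction to Kronecker quivers goes back to Ringel \cite{Ri}, and Schofield \cite{Sch2,Sch3} used it
for birational classification. Building stable objects as extensions of Farey neighbors is also a
known device, see, e.g., \cite{We,LLPZ}. Attracting sets of torus actions on quiver moduli were
studied in \cite{BF}.

The results are stated in Section \ref{sec:main}, and Section \ref{sec:prelim} collects standard
facts. The pairs $(A,B)$ are constructed in Section \ref{sec:pairs}, and the proofs are completed in
Section \ref{sec:proofs}. In Section \ref{sec:remarks} we give examples and indicate what remains open.

\section{Main results}\label{sec:main}
Throughout this section $n\ge 1$, and $r\ge1$ and $\chi$ are coprime.

\begin{theorem}\label{thm:bottom}
The bottom of the nilpotent cone in $H_n(r,\chi)$ is isomorphic to a Kronecker moduli space
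$K(c;\alpha,\beta)$, possibly a point.
\end{theorem}

The triple $(c;\alpha,\beta)$ is computed by the algorithm in \ref{sub:algorithm}.

\begin{theorem}\label{thm:higgs}
The variety $H_n(r,\chi)$ contains a dense open subset isomorphic to $\Aff^{nr^2+1}$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. The case $n=1$ gives the result on plane sheaves.

\begin{theorem}\label{thm:plane}
For all coprime $d\ge1$ and $\chi$, the variety $M(d,\chi)$ is a compactification of $\Aff^{d^2+1}$.
For $d\ge3$ the boundary consists of two prime divisors. One of them can be taken to be the locus
$D_p$ of sheaves whose support passes through a given point $p\in\PP^2$.
\end{theorem}

\begin{proof}
Projection from $p$ identifies $\PP^2\setminus\{p\}$ with the total space of $\cO_{\PP^1}(1)$. Direct
image identifies the sheaves with proper support on this surface with Higgs sheaves, and it preserves
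Hilbert polynomials and stability (see \cite[\S6]{Si}). Thus
$M(d,\chi)\setminus D_p\cong H_1(d,\chi)$. By Theorem \ref{thm:higgs} this set contains an open subset
$U\cong\Aff^{d^2+1}$.

Let $d\ge3$. Since $U$ is affine, its complement has pure codimension one. Since $\Pic U=0$ and all
units on $U$ are constant, the components of the complement form a basis of $\Pic M(d,\chi)$. So there
are two of them. The divisor $D_p$ lies in the complement. It is not the whole complement, because
$M(d,\chi)\setminus D_p$ contains Jacobians of smooth curves of degree $d$, and so is not affine.
Hence $D_p$ is one of the two components.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\begin{sit}
Put $q(\alpha,\beta)=\alpha^2+\beta^2-c\alpha\beta$. By a \emph{root} of $K(c)$ we mean a primitive
vector $u\in\ZZ_{\ge0}^2$ with $q(u)\le1$. It is \emph{real} if $q(u)=1$, and \emph{imaginary}
otherwise. The simple representations have dimension vectors $(1,0)$ and $(0,1)$. The non-simple
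indecomposable projective $P$ and the non-simple indecomposable injective $I$ have dimension vectors
$(c,1)$ and $(1,c)$. These four vectors are real roots. An imaginary root $u$ satisfies
\begin{equation}\label{eq:PI}
\mu(P)<\mu(u)<\mu(I).
\end{equation}
\end{sit}

We use the following classical facts. For \ref{k1} and \ref{k2} see \cite{Ka,Ki} and the summary in
\cite[\S3]{Sch3}.

\begin{proposition}\label{prop:kronecker}
Let $u\in\ZZ_{\ge0}^2$ be a primitive vector.
\begin{enumerate}
\item\label{k1}
Stable representations of dimension $u$ exist if and only if $u$ is a root. In this case $K(c;u)$ is
a smooth irreducible projective variety of dimension $1-q(u)$ with a universal family. If $u$ is real,
there is a unique indecomposable representation of dimension $u$. It is stable and has no self-extensions.
\item\label{k2}
If $u$ is not a root, then $u=au_1+bu_2$ with $a,b\ge1$, where $u_1,u_2$ are real roots which form a
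basis of $\ZZ^2$, $\mu(u_1)<\mu(u_2)$, and no root has slope strictly between $\mu(u_1)$ and
$\mu(u_2)$. The corresponding stable representations satisfy $\Hom(N_2,N_1)=\Ext^1(N_2,N_1)=0$.
\item\label{k3}
Suppose that $u$ is a root and $u=au_1+bu_2$, where $a,b\ge1$ and $u_1,u_2$ are dimension vectors with
$\mu(u_1)<\mu(u_2)$. Then $\Ext^1(N_2,N_1)\ne0$ for all representations $N_i$ of dimension $u_i$.
\end{enumerate}
\end{proposition}

Indeed, if \ref{k3} failed, then by \cite[Thm.\ 3.3]{Sch1} every representation of dimension $u$ would
have a subrepresentation of dimension $bu_2$, contrary to \ref{k1}.

\begin{sit}\label{sit:categories}
Fix $n\ge1$. We treat two abelian categories $\cC$ at the same time. In each of them an object $E$
has a class $[E]=(\rho(E),\delta(E))\in\ZZ^2$, and stability refers to the slope $\mu=\delta/\rho$.
\begin{itemize}
\item[(H)]
$\cC$ is the category of Higgs sheaves, or equivalently of coherent sheaves with proper support on the
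total space of $\cO_{\PP^1}(n)$. Here $[E]=(\rk V,\chi(V))$. A \emph{grading} of $E$ is a decomposition
$V=\bigoplus V_i$ with $\varphi(V_i)\subset V_{i+1}(n)$.
\item[(K)]
$\cC$ is the category of finite-dimensional representations of $K(n)$. Here
$[E]=(\alpha+\beta,\beta)$. A \emph{grading} of $E$ is a grading of its two vector spaces for which the
first arrow has degree $0$ and the other arrows have degree $1$.
\end{itemize}
The graded objects are the equivariant objects for the action of $\Gm$ which rescales $\varphi$,
respectively all arrows but the first. A graded object is called stable if it is stable in $\cC$.
By uniqueness, the Harder--Narasimhan filtration of a graded object consists of graded subobjects.

Let $\cD$ be the bounded equivariant derived category. In case (H) we take the complexes on the
total space whose cohomology has proper support. The \emph{twist} $E\{m\}$ is defined by
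$E\{m\}_i=E_{i+m}$. For $E,F\in\cD$ the ordinary Ext groups are finite-dimensional graded vector
spaces, with
\begin{equation*}
\Ext^i(E,F)_m=\Hom_{\cD}(E,F\{m\}[i]).
\end{equation*}
We call $m$ the \emph{weight}, and write $\Ext^*=\bigoplus_i\Ext^i$.
\end{sit}

\begin{sit}
For objects of $\cC$ we have $\Ext^i=0$ for $i\ge3$, and in case (K) also for $i=2$. In case (H) the
groups $\Ext^i((V,\varphi),(V',\varphi'))$ are the hypercohomology groups of the complex
\begin{equation}\label{eq:complex}
\mathcal Hom(V,V')\longrightarrow\mathcal Hom(V,V')(n),
\end{equation}
provided that $V$ is locally free. Hence
\begin{equation}\label{eq:euler}
\textstyle\sum_i(-1)^i\dim\Ext^i(E,F)=-n\rho(E)\rho(F).
\end{equation}
Serre duality gives $\Ext^2(E,F)\cong\Hom(F,E(-n-2))^*$. Let $\mu_{\max}$ and $\mu_{\min}$ denote the
extreme Harder--Narasimhan slopes. In both cases we obtain
\begin{equation}\label{eq:ext2}
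\Ext^2(E,F)=0\qquad\text{if}\quad\mu_{\max}(E)\le\mu_{\min}(F)+1.
\end{equation}
The tangent space to the moduli space at a stable object $E$ is $\Ext^1(E,E)$. If $E$ is graded, then
$E$ is a fixed point, and the grading of $\Ext^1(E,E)$ describes the tangent action of $\Gm$, up to an
overall sign.
\end{sit}

\begin{lemma}\label{lem:BB}
Let $\Gm$ act on a smooth irreducible quasiprojective variety $X$. Let $F$ be a fixed component such
that all weights of its normal bundle have the same sign. If $F$ contains an open affine space,
then so does $X$.
\end{lemma}

\begin{proof}
After inverting the action if necessary, the attracting set $X^+$ of $F$ is open in $X$, and
$X^+\to F$ is a Zariski locally trivial fibration into affine spaces (\cite{BB}). So the preimage of
$\Aff^k\subset F$ is the spectrum of a graded ring $R=\bigoplus_{i\ge0}R_i$ with $R_0=\CC[\Aff^k]$.
Put $J=\bigoplus_{i>0}R_i$. The graded pieces of the conormal module $J/J^2$ are projective over $R_0$,
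hence free by the Quillen--Suslin theorem. Homogeneous lifts of their bases generate $R$ over $R_0$.
Their number is $\dim X-k$, so they are algebraically independent.
\end{proof}

\section{Construction of good pairs}\label{sec:pairs}
In this section $\cC$ is either of the categories in \ref{sit:categories}.

\begin{definition}\label{def:good}
A pair $(A,B)$ of graded stable objects with $\rho(A),\rho(B)>0$ is \emph{good} if the following hold.
\begin{enumerate}
\item\label{g1}
$\rho(A)\delta(B)-\rho(B)\delta(A)=1$.
\item\label{g2}
The twists of $A$ and $B$ generate $\cD$ as a triangulated category.
\item\label{g3}
$\Ext^*(A\oplus B,A\oplus B)$ has no positive weights. Its part of weight zero is spanned by
$\mathrm{id}_A$, $\mathrm{id}_B$, and the space $W=\Ext^1(B,A)_0$, which is nonzero.
\end{enumerate}
We put $c=\dim W$ and call $K(c)$ the \emph{quiver of the pair}. Note that $0<\mu(B)-\mu(A)\le1$.
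\end{definition}

\begin{lemma}\label{lem:start}
There is a good pair with $[A]=(1,0)$ and $[B]=(1,1)$. Its quiver is $K(n)$ in case \textup{(H)}
and $K(1)$ in case \textup{(K)}.
\end{lemma}

\begin{proof}
In case (K) take the two simple representations, placed in degree $0$. The first arrow contributes
weight $0$ to $\Ext^1(B,A)$, and the other arrows contribute weight $-1$. Every graded representation
is an iterated extension of twists of $A$ and $B$.

In case (H) take $A_0=(\cO(-1),0)$ and $B=(\cO,0)$, placed in degree $0$. For these objects the
differential in \eqref{eq:complex} vanishes, and its two terms have weights $0$ and $-1$. So the
self-extensions of $A_0$ and of $B$ have weight $-1$, and $\Ext^*(A_0,B)$ has weights $0$ and $-1$.
Moreover,
\begin{equation*}
\Ext^*(B,A_0)=\Ext^1(B,A_0)=H^0(\cO(n-1))
\end{equation*}
has weight $-1$. Thus \ref{g3} holds for $A=A_0\{-1\}$ and $B$. A graded Higgs sheaf is an iterated
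extension of the objects $(V_i,0)$, and $\cO(-1),\cO$ generate $D^b(\PP^1)$. This gives \ref{g2}.
\end{proof}

\begin{construction}
Let $(A,B)$ be a good pair. After choosing a basis of $W$, we regard a representation $N$ of $K(c)$ as
a pair of vector spaces $N_A,N_B$ with an element of $W\otimes\Hom(N_B,N_A)$. This element defines a
graded extension
\begin{equation}\label{eq:Phi}
0\longrightarrow A\otimes N_A\longrightarrow\Phi(N)\longrightarrow B\otimes N_B\longrightarrow0.
\end{equation}
The slope of $\Phi(N)$ is a strictly increasing function of the slope of $N$.
We let $\cK\subset\cD$ be the triangulated subcategory generated by $A$ and $B$, without twists.
By \ref{def:good}\ref{g3},
\begin{equation}\label{eq:nonpositive}
\Ext^*(X,Y)_{>0}=0\qquad\text{for all}\quad X,Y\in\cK.
\end{equation}
\end{construction}

\begin{lemma}\label{lem:block}
Let $(A,B)$ be a good pair.
\begin{enumerate}
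\item\label{b1}
$\Phi$ is an exact functor which extends to an equivalence $D^b(K(c))\to\cK$.
\item\label{b2}
Let $S$ be a graded object of $\cC$ such that $\Ext^*(Z,S)_{>0}=0$ and $\Ext^*(S,Z)_{>0}=0$ for all
$Z\in\cK$. Then $S\cong\Phi(N)$ for a representation $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the universal extension $0\to A\otimes W^*\to T\to B\to0$. By \ref{def:good}\ref{g3}, the pair
$(A,T)$ is a strong exceptional pair in $\cD$ with $\Hom_\cD(A,T)=W^*$, and it generates $\cK$. Tilting
theory (\cite{Bo}) gives an equivalence $D^b(K(c))\to\cK$ which sends the indecomposable projectives to
$A$ and $T$. It sends the simple representations to $A$ and $B$, and a representation $N$ to the
extension \eqref{eq:Phi}. This proves \ref{b1}.

Let $\cD_+$ and $\cD_-$ be generated by the categories $\cK\{m\}$ with $m>0$ and $m<0$, respectively.
By \eqref{eq:nonpositive} there are no nonzero morphisms from $\cK\{i\}$ to $\cK\{j\}$ for $j>i$.
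Together with \ref{def:good}\ref{g2} this gives a semiorthogonal decomposition
\begin{equation*}
\cD=\langle\cD_+,\cK,\cD_-\rangle.
\end{equation*}
The assumptions of \ref{b2} say that $\Hom_\cD(\cD_-,S)=0$ and $\Hom_\cD(S,\cD_+)=0$. Hence $S\in\cK$.
Every object of $D^b(K(c))$ is a direct sum of shifted representations, so
$S\cong\bigoplus_i\Phi(N_i)[i]$. Since $S$ belongs to $\cC$, we have $N_i=0$ for $i\ne0$.
\end{proof}

\begin{lemma}\label{lem:farey}
Let $(A,B)$ be a good pair, and let $u$ be a root of its quiver. Then $\Phi(N)$ is stable for some
representation $N$ of dimension $u$. In particular, if $u$ is real, this holds for the unique stable
representation of dimension $u$.
\end{lemma}

\begin{proof}
We use induction on the sum $|u|$ of the coordinates. The case $|u|=1$ is part of the definition.
If $|u|>1$, write $u=u_1+u_2$, where $u_1,u_2\in\ZZ_{\ge0}^2$ are the Farey parents of $u$. They form
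a basis of $\ZZ^2$, and $\mu(u_1)<\mu(u_2)$.

We claim that $u_1$ and $u_2$ are roots. Suppose that $u_i$ is not. Write $u_i=se_1+te_2$ with
$s,t\ge1$ and real roots $e_1,e_2$ as in Proposition \ref{prop:kronecker}\ref{k2}, and write
$u=s'e_1+t'e_2$. Since $st'-ts'=\pm1$, we have $s't'\ge0$, and so $s',t'\ge0$. No root lies strictly
between $e_1$ and $e_2$, so $u=e_j$ for some $j$. This contradicts $|u|>|u_i|>|e_j|$.

By induction there are $N_i$ of dimension $u_i$ such that $E_i=\Phi(N_i)$ is stable. By Proposition
\ref{prop:kronecker}\ref{k3} there is a non-split extension $N$ of $N_2$ by $N_1$. By Lemma
\ref{lem:block}\ref{b1}, the sequence
\begin{equation*}
0\longrightarrow E_1\longrightarrow E=\Phi(N)\longrightarrow E_2\longrightarrow0
\end{equation*}
has a nonzero class in $\Ext^1(E_2,E_1)_0$. So it does not split in $\cC$.

Suppose that $E$ is not stable. Since $[E]$ is primitive, there is a stable subobject $S\subset E$ with
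$\mu(S)>\mu(E)$. It is not contained in $E_1$, so the map $S\to E_2$ is nonzero and
$\mu(S)\le\mu(E_2)$. The classes $[E]$ and $[E_2]$ form a basis of $\ZZ^2$. If $\mu(S)<\mu(E_2)$, then
$[S]$ has positive coordinates in this basis, which contradicts $\rho(S)\le\rho(E)$. Hence
$\mu(S)=\mu(E_2)$, and $S\to E_2$ is an isomorphism. This splits the sequence, a contradiction.

Finally, if $\Phi(N)$ is stable then $N$ is indecomposable. This gives the last assertion.
\end{proof}

\begin{sit}\label{sit:v}
We now fix a class $v$ and its moduli space $M$. In case (H) let $v=(r,\chi)$ and $M=H_n(r,\chi)$.
Tensoring with a line bundle on $\PP^1$, we may assume that $0\le\chi<r$. In case (K) let $v$ be the
class of a root of $K(n)$, and let $M$ be the corresponding Kronecker moduli space. In both cases $v$
is primitive and is a non-negative combination of the two classes in Lemma \ref{lem:start}.
\end{sit}

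\begin{proposition}\label{prop:reduction}
Let $(A,B)$ be a good pair such that $v=a[A]+b[B]$ with $a,b\ge0$. If $(a,b)$ is not a root of its
quiver, then there is a good pair $(A',B')$ such that
\begin{equation*}
v=a'[A']+b'[B'],\qquad a',b'\ge1,\qquad a'+b'<a+b.
\end{equation*}
\end{proposition}

\begin{proof}
Write $(a,b)=a'u_1+b'u_2$ as in Proposition \ref{prop:kronecker}\ref{k2}, and let $N_1,N_2$ be the
corresponding stable representations. Since $(1,1)$ is a root, $N_1$ and $N_2$ are not both simple.
Hence $a'+b'<a+b$.

The objects $E_i=\Phi(N_i)$ are stable by Lemma \ref{lem:farey}, and their classes satisfy
\ref{def:good}\ref{g1}. The representations $N_1,N_2$ are consecutive preprojective or preinjective
representations, so they generate $D^b(K(c))$. Thus $E_1,E_2$ generate $\cK$, and
\ref{def:good}\ref{g2} holds as well.

By \eqref{eq:nonpositive}, no group $\Ext^*(E_i,E_j)$ has a positive weight. By Lemma
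\ref{lem:block}\ref{b1} we have $\Ext^*(E_i,E_i)_0=\CC$ and $\Ext^*(E_2,E_1)_0=0$. Stability gives
$\Hom(E_2,E_1)=0$, and \eqref{eq:ext2} gives $\Ext^2(E_2,E_1)=0$. On the other hand,
$\Ext^1(E_2,E_1)\ne0$. In case (H) this follows from \eqref{eq:euler}. In case (K) it follows from
Proposition \ref{prop:kronecker}\ref{k3}, applied to $K(n)$ and to $v=a'[E_1]+b'[E_2]$.

Let $-m<0$ be the largest weight of $\Ext^1(E_2,E_1)$, and put
\begin{equation*}
A'=E_1\{-m\},\qquad B'=E_2.
\end{equation*}
Then the largest weight of $\Ext^*(B',A')=\Ext^1(B',A')$ is $0$, while all weights of $\Ext^*(A',B')$
are at most $-m$. So $(A',B')$ satisfies \ref{def:good}\ref{g3}.
\end{proof}

\section{Proofs of Theorems \ref{thm:bottom} and \ref{thm:higgs}}\label{sec:proofs}
We keep the notation of \ref{sit:v}. Start with the pair of Lemma \ref{lem:start} and apply
Proposition \ref{prop:reduction} as long as possible. After finitely many steps we reach a good pair
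$(A,B)$ with quiver $K(c)$ such that
\begin{equation*}
v=\alpha[A]+\beta[B],\qquad\text{where $(\alpha,\beta)$ is a root of $K(c)$.}
\end{equation*}

\begin{lemma}\label{lem:stable}
For every stable representation $N$ of dimension $(\alpha,\beta)$, the object $E=\Phi(N)$ is stable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:farey} we may assume that the root is imaginary. By the same lemma and \eqref{eq:PI},
the objects $A$, $\Phi(P)$, $\Phi(I)$, $B$ are stable, and
\begin{equation}\label{eq:slopes}
\mu(A)<\mu(\Phi(P))<\mu(E)<\mu(\Phi(I))<\mu(B)\le\mu(A)+1.
\end{equation}
The sequence \eqref{eq:Phi} shows that each of the pairs $\{A,\Phi(P)\}$ and $\{\Phi(I),B\}$
generates $\cK$.

Suppose that $E$ is not stable. Since $v$ is primitive, $E$ is not semistable. Its
Harder--Narasimhan filtration gives an exact sequence of nonzero graded objects
\begin{equation*}
0\longrightarrow S\longrightarrow E\longrightarrow Q\longrightarrow0,
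\qquad\mu_{\min}(S)>\mu(E)\ge\mu_{\max}(Q).
\end{equation*}
We check that $S$ satisfies the assumptions of Lemma \ref{lem:block}\ref{b2}.

Let $Z$ be $\Phi(I)$ or $B$. By \eqref{eq:slopes} and \eqref{eq:ext2} we have $\Hom(Z,Q)=0$ and
$\Ext^2(Z,S)=0$. Hence the map $\Ext^i(Z,E)\to\Ext^i(Z,Q)$ is surjective for every $i$. By
\eqref{eq:nonpositive}, $\Ext^*(Z,Q)_{>0}=0$. The long exact sequence now gives $\Ext^*(Z,S)_{>0}=0$.
Since $\Phi(I)$ and $B$ generate $\cK$, this holds for all $Z\in\cK$.

Next let $Z$ be $A$ or $\Phi(P)$. In the same way $\Hom(S,Z)=0$ and $\Ext^2(Q,Z)=0$. So the map
$\Ext^i(E,Z)\to\Ext^i(S,Z)$ is surjective for every $i$, and $\Ext^*(S,Z)_{>0}=0$. Again this extends
to all $Z\in\cK$.

Therefore $S\cong\Phi(N')$ for a representation $N'$. Since $\Phi$ is exact and fully faithful, the
inclusion $S\subset E$ comes from an inclusion $N'\subset N$. We have $\mu(N')>\mu(N)$, which
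contradicts the stability of $N$.
\end{proof}

\begin{proposition}\label{prop:component}
The fixed locus of $\Gm$ on $M$ has a component $F\cong K(c;\alpha,\beta)$ such that all weights of
its normal bundle have the same sign.
\end{proposition}

\begin{proof}
Put $K=K(c;\alpha,\beta)$. Applying \eqref{eq:Phi} to the universal representation, we get a flat
family of graded objects over $K$. By Lemma \ref{lem:stable} it defines a morphism
$\iota\colon K\to M^{\Gm}$.

This morphism is injective. Indeed, suppose that $\Phi(N)\cong\Phi(N')$ in $\cC$. By stability, the
graded space $\Hom(\Phi(N),\Phi(N'))$ is one-dimensional. So the isomorphism is homogeneous of some
weight $m$, and its inverse has weight $-m$. By \eqref{eq:nonpositive} we have $m=0$. Hence
$N\cong N'$ by Lemma \ref{lem:block}\ref{b1}.

Let $F$ be the component of $M^{\Gm}$ which contains $\iota(K)$. It is smooth, and its tangent space
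at $E=\Phi(N)$ is $\Ext^1(E,E)_0=\Ext^1(N,N)$. So $\dim F=\dim K$. Since $K$ is projective,
$\iota\colon K\to F$ is bijective. It is an isomorphism by Zariski's Main Theorem. Finally, by
\eqref{eq:nonpositive} the normal space of $F$ at $E$ is $\Ext^1(E,E)_{<0}$.
\end{proof}

Case (K) supplies the following auxiliary statement.

\begin{lemma}\label{lem:kronecker-cell}
For every $n\ge 1$ and every root $(a,b)$ of $K(n)$, the variety $K(n;a,b)$ contains an open affine space.
\end{lemma}

\begin{proof}
We use induction on $a+b$, for all $n$ at once. Apply Proposition \ref{prop:component} in case (K).
The initial good pair has quiver $K(1)$, and $v$ has coordinates $(a,b)$ with respect to it. If $(a,b)$
is a root of $K(1)$, then $F$ is a point. Otherwise Proposition \ref{prop:reduction} is used at least
once, so $F\cong K(c;\alpha,\beta)$ with $\alpha+\beta<a+b$. In either case $F$ contains an open affine
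space, and Lemma \ref{lem:BB} applies.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:bottom}}]
Apply Proposition \ref{prop:component} in case (H). A general point of $H_n(r,\chi)$ flows to $F$
either as $t\to0$ or as $t\to\infty$. If $(V,t\varphi)$ has a limit as $t\to\infty$, then the
characteristic polynomial shows that $\varphi$ is nilpotent. This is not so for a general point, since
line bundles on smooth spectral curves give stable Higgs bundles. Hence $F\cong K(c;\alpha,\beta)$ is
the bottom of the nilpotent cone.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:higgs}}]
By Lemma \ref{lem:kronecker-cell}, the component $F$ of Proposition \ref{prop:component} contains an
open affine space. By Lemma \ref{lem:BB}, so does $H_n(r,\chi)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The algorithm}\label{sub:algorithm}
The construction can be followed numerically by means of the biadditive pairing
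\begin{equation*}
e(E,F)=\sum_{i,m}(-1)^i\dim\Ext^i(E,F)_{-m}\,t^m.
\end{equation*}
For the initial pair in case (H) we have $(a,b)=(r-\chi,\chi)$ and
\begin{gather*}
e(A,A)=e(B,B)=1-(n+1)t,\\
e(B,A)=-n,\qquad e(A,B)=2t-(n+2)t^2.
\end{gather*}
At every stage $-c$ is the constant term of $e(B,A)$. If $a^2+b^2-cab\le1$, the algorithm stops.
Otherwise we pass to the basis $u_1,u_2$ of Proposition \ref{prop:kronecker}\ref{k2}. We then divide the
new $e(B,A)$ by the largest possible power of $t$, and multiply the new $e(A,B)$ by the same power.

\subsection{Examples}
If $(r-\chi,\chi)$ is a root of $K(n)$,no step is needed. So every Kronecker moduli space occurs in Theorem \ref{thm:bottom}.

Let $n=1$. For $(r,\chi)=(3,1)$ the algorithm gives $K(2;1,1)\cong\PP^1$. Indeed, $M(3,1)$ is the
universal plane cubic, and the bottom consists of the points of a triple line. For $(r,\chi)=(11,2)$
the successive triples $(c;a,b)$ are
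\begin{equation*}
(1;9,2),\qquad(2;7,2),\qquad(4;3,2).
\end{equation*}
Thus $M(11,2)$, which has dimension $122$, contains an open $\Aff^{110}$-bundle over the
$12$-dimensional variety $K(4;3,2)$.

\subsection{Affine pavings}
Our argument uses the absence of positive weights, so it says nothing about the intermediate fixed
components. It leaves open whether $M(d,\chi)$ is paved by affine spaces for all coprime $d$ and $\chi$.
The analogous question for quiver moduli is discussed in \cite{BF}.

\end{document}
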